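# Computable simple games from short programs and weak oracles: two sharp forms of the Kreisel–Lacombe–Shoenfield theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumabe and Mihara characterized the simple games that an algorithm decides correctly on every program for every coalition. We weaken this hypothesis in two ways and find the threshold in each case.

First, up to finitely many exceptional coalitions, the characterization needs correctness only on programs of length at most $2n+g(n)$. Here $n$ is the length of the shortest program for the coalition, and $g\to\infty$ arbitrarily slowly. It fails at length $2n-O(1)$. Continuity outside a finite set needs only length $n+g(n)$.

Second, the characterization holds for algorithms with an oracle $A$ if and only if $A$ computes no diagonally noncomputable function.

## 1. Known results and new results

Strings are finite and binary, and $\preceq$ is the prefix relation. A *coalition* is a computable sequence $x\in\{0,1\}^{\mathbb N}$. A *game* is a map $F$ from coalitions to $\{0,1\}$, where $1$ means winning. A string is *determining* if $F$ is constant on the coalitions extending it.

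Programs are strings, and $\varphi_p$ is the partial function computed by $p$. A game is *$\delta$-computable* if some partial computable $\delta$ satisfies $\delta(p)=F(x)$ whenever $\varphi_p$ is a coalition $x$. A pair $(T_0,T_1)$ of sets of strings *decides $F$ at $x$* if, for $v=0,1$,
$$F(x)=v\iff x\text{ has a prefix in }T_v .$$

### Previous results

**Theorem (Kumabe–Mihara [KM, Theorem 4]).** *A game is $\delta$-computable if and only if some pair of computably enumerable (c.e.) sets decides it at every coalition.*

As they note, this also follows from the continuity theorem of Kreisel, Lacombe and Shoenfield [KLS] and Ceitin [C]. That theorem was extended to more general spaces by Moschovakis [M] and Spreen [Sp], and given a synthetic form by Bauer [B]. Hoyrup and Rojas [HR] proved that a program carries exactly as much usable information as the object it computes together with an upper bound on that object's Kolmogorov complexity.

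All these results require the algorithm to be correct on every program for the input, however wasteful. Kumabe and Mihara discuss this requirement [KM, §2.3]: some indices are "unlikely to be used by humans", but their aggregator must handle them all.

It is also known that continuity fails if the algorithm may consult the halting problem; see, for example, Ziegler [Z, §6].

To my knowledge, neither of the following two theorems was known.

### Short programs

A family $(\psi_q)$ indexed by strings is *effective* if $(q,z)\mapsto\psi_q(z)$ is partial computable. Let $\varphi$ be any optimal Gödel numbering in the sense of Schnorr [Sc]. This means that $\varphi$ is effective and that for every effective family $\psi$ there is a total computable $f$ with
$$\varphi_{f(q)}=\psi_q,\qquad |f(q)|\le |q|+O(1).$$
Let $\|x\|$ be the length of a shortest program for $x$.

**Definition.** Let $h:\mathbb N\to\mathbb R$ be any function, not necessarily computable. A game $F$ is *$h$-computable* if some partial computable $\delta$ satisfies $\delta(p)=F(x)$ whenever $\varphi_p$ is a coalition $x$ and $|p|\le h(\|x\|)$.

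On all other programs, $\delta$ may diverge or give the wrong answer. So it need be correct on only finitely many programs for each coalition.

**Theorem 1.**

**(a)** *Suppose $h(n)-2n\to\infty$. A game is $h$-computable if and only if some pair of c.e. sets decides it at all but finitely many coalitions.*

**(b)** *There are a constant $c$ and a $(2n-c)$-computable game that no pair of c.e. sets decides at all but finitely many coalitions.*

**(c)** *Suppose $h(n)-n\to\infty$ and $F$ is $h$-computable. Then there is a finite set $E$ of coalitions such that every $x\notin E$ has a prefix $\sigma$ with $F(y)=F(x)$ for all coalitions $y\succ\sigma$ outside $E$. This fails for $h(n)=n$.*

Finite exceptional sets are unavoidable. Changing $F$ at one coalition changes only finitely many required answers, so it preserves $h$-computability. Nevertheless, part (a) implies the Kumabe–Mihara theorem with no exceptions (§6).

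### Oracles

Call $F$ *$A$-computable* if some partial $A$-computable $\delta$ satisfies $\delta(p)=F(x)$ whenever $\varphi_p$ is a coalition $x$. The programs $p$ do not have access to $A$, so the classical theorem does not simply relativize.

Identify strings with numbers and put $J(n)=\varphi_n(n)$. A total function $g$ is *diagonally noncomputable* (DNC) if $g(n)\ne J(n)$ whenever $J(n)$ is defined.

**Theorem 2.** *For every oracle $A$, the following are equivalent.*

1. *$A$ computes no DNC function.*
2. *A game is $A$-computable if and only if some pair of $A$-c.e. sets decides it at every coalition.*
3. *Every $A$-computable game has at least one determining string.*

The Kumabe–Mihara theorem is statement 2 for $A=\emptyset$.

### Method and credit

The classical proof uses a self-referential program that imitates a coalition until $\delta$ answers, and then switches to another coalition. In Theorem 1 this gives no contradiction, because the program need not be short for the new coalition. We therefore switch only to coalitions of slightly larger complexity. Repeating this step connects different complexity levels.

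The waiting argument is classical [KLS]. The splicing of two programs, used in Lemma 6 for $\lambda=2$ and in §5, follows Hoyrup and Rojas [HR].

## 2. Preliminaries

For a partial function $\psi$, write $\psi{\restriction}s$ for the string $\psi(0)\cdots\psi(s-1)$. It is undefined unless all these values are defined and lie in $\{0,1\}$. These strings are the *prefixes* of $\psi$.

**Lemma 3 (self-reference).** *In defining an effective family $(\psi_q)$, one may use a total computable function $e$ such that $\varphi_{e(q)}=\psi_q$ and $|e(q)|\le|q|+O(1)$.*

*Proof.* Let $(\Theta_i)$ be a standard numbering of the partial computable functions of $(q,z)$. Apply optimality to the family $\theta_{0^i1q}=\Theta_i(q,\cdot)$ to get $f$, and put $e_i(q)=f(0^i1q)$. Carrying out the definition of $\psi$ with $e_i$ in place of $e$ gives $\Theta_{g(i)}$, for a total computable $g$. By the recursion theorem, $\Theta_i=\Theta_{g(i)}$ for some $i$. Take $e=e_i$. ∎

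Let $C(\sigma)$ be the plain Kolmogorov complexity of a string $\sigma$, with respect to an optimal decompressor $U$. By optimality of $\varphi$ and $U$, there is an integer $c_0\ge1$ such that
$$\|\sigma0^\omega\|\le C(\sigma)+c_0,\tag{1}$$
$$\|\varphi_p\|\le C(p)+c_0,\qquad C(U(p))\le C(p)+c_0,\tag{2}$$
whenever the left sides are defined.

Call a string $a$ *incompressible* if $C(a)\ge|a|-c_0$. More than half the strings of each length are incompressible. By (2), shortest programs for coalitions and shortest $U$-descriptions of strings are incompressible.

Put $\hat a=a01^{|a|}$. Then $a$ can be recovered from any string $\sigma\hat a$ by reading from the right.

**Lemma 4 (tags).** *There is a constant $d$ such that, for every string $\sigma$ and every incompressible $a$, some $r\in\{0,1\}^d$ has the following property: every coalition $y\succ\sigma\hat a r$ satisfies $\|y\|>|a|+c_0$.*

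*Proof.* For $k\ge0$ and $d\ge1$, let $\mathcal T_k$ be the tree of all prefixes of the functions $\varphi_q$ with $|q|\le k$. Put
$$Z(k,d)=\{\alpha:\ \alpha r\in\mathcal T_k\text{ for all }r\in\{0,1\}^d\}.$$
These sets are uniformly c.e.

The tree $\mathcal T_k$ is a union of fewer than $2^{k+1}$ chains, so it has fewer than $2^{k+1}$ branching nodes. Each $\alpha\in Z(k,d)$ gives $2^d-1$ branching nodes $\alpha u$ with $|u|<d$. Each node arises in this way from at most $d$ strings $\alpha$. Hence
$$|Z(k,d)|\le d\,2^{k+2-d}\le 2^\ell,\qquad\text{where }\ell=k+2-d+\lceil\log_2 d\rceil .$$

Describe $\alpha\in Z(k,d)$ by a self-delimiting code for $d$, followed by the position of $\alpha$ in the enumeration, written in exactly $\ell$ bits. The number $k$ can be recovered from $d$ and $\ell$. Thus
$$C(\alpha)\le k-d+3\log_2d+O(1).$$

On the other hand, for $k=|a|+c_0$ we have $C(\sigma\hat a)\ge C(a)-O(1)\ge k-O(1)$. The implied constants are independent of $\sigma,a,d$. So for a sufficiently large fixed $d$, we always have $\sigma\hat a\notin Z(|a|+c_0,d)$. This is the assertion. ∎

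Fix this $d$ from now on.

## 3. The positive parts of Theorem 1

Let $\lambda\in\{1,2\}$ and suppose $h(n)-\lambda n\to\infty$. Let $\delta$ witness that $F$ is $h$-computable. We may assume that $\delta$ takes only the values $0$ and $1$. We use the hypothesis in the following form.

> **(S)** For every constant $c$, if $y$ is a coalition with $\|y\|$ sufficiently large, then $\delta(p)=F(y)$ for all programs $p$ for $y$ with $|p|\le\lambda\|y\|+c$.

### 3.1. Switching

**Lemma 5.** *Let $(\psi_a)$ be an effective family. Let $\rho(a,\sigma)$ be a partial computable function whose value, when defined, is a string extending $\sigma$. There is a constant $c$ such that, for every $m$ and all sufficiently long incompressible $a$, the following holds.*

*If $\psi_a$ is a coalition $x$ with $\|x\|\ge|a|-m$, then $x$ has a prefix $\sigma$ such that either $\rho(a,\sigma)$ is undefined, or there is a string $\tau\succeq\rho(a,\sigma)$ with*
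$$F(\tau0^\omega)=F(x),\qquad |a|<C(\tau)\le|a|+c,\qquad\|\tau0^\omega\|>|a|.$$

The required length of $a$ may depend on $m$, but $c$ does not.

*Proof.* By optimality, compute from $a$ a program $f(a)$ for $\psi_a$ of length at most $|a|+O(1)$. Using Lemma 3, define programs $e(ar)$ for $r\in\{0,1\}^d$, also of length at most $|a|+O(1)$, as follows.

Let $s(a)$ be the least $s$ such that $\delta(f(a))$ and all the $\delta(e(ar))$ halt within $s$ steps with the same value. Put $s(a)=\infty$ if there is no such $s$. The relation $z<s(a)$ is decidable. On input $z$, the program $e(ar)$ acts as follows.

- If $z<s(a)$, it outputs $\psi_a(z)$.
- Otherwise it computes $\sigma_a=\psi_a{\restriction}s(a)$ and $\tau_{ar}=\rho(a,\sigma_a)\hat a r$, and outputs bit $z$ of $\tau_{ar}0^\omega$.

The string $\tau_{ar}$ is a partial computable function of $ar$. So $C(\tau_{ar})\le|a|+c$ for a constant $c$.

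Now let $a$ and $x$ be as in the statement. By (S), $\delta(f(a))=F(x)$. If $s(a)=\infty$, then every $e(ar)$ computes $x$. By (S), all the $\delta(e(ar))$ then equal $F(x)$, contradicting $s(a)=\infty$. So $s(a)$ is finite, and $\delta(e(ar))=F(x)$ for all $r$.

Take $\sigma=\sigma_a$ and suppose $\rho(a,\sigma)$ is defined. Then $e(ar)$ computes $\tau_{ar}0^\omega$ for every $r$. By Lemma 4, some $\tau=\tau_{ar}$ has $\|\tau0^\omega\|>|a|+c_0$. By (1), $C(\tau)>|a|$. By (S), $F(\tau0^\omega)=\delta(e(ar))=F(x)$. ∎

### 3.2. Certificates

**Lemma 6.** *There is a c.e. set of triples $(\tau,k,v)$, called certificates of level $k$ and value $v$, with the following properties.*

1. *If $(\tau,k,v)$ is a certificate, then every coalition $y\succ\tau$ with $\|y\|\le k$ has a program $p$ with $|p|\le\lambda k+O(1)$ and $\delta(p)=v$. The constant is independent of the certificate and of $y$.*
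2. *For all $\sigma$ and $n$, there is a certificate $(\tau,k,v)$ with $\tau\succeq\sigma$ and $k\ge n$.*
3. *If $\lambda=2$, every coalition $x$ with $\|x\|$ sufficiently large has a prefix $\tau$ such that $(\tau,\|x\|,F(x))$ is a certificate.*

*Proof for $\lambda=2$.* Encode a pair of strings with $|b|\le|a|$ as $ab10^{|a|-|b|}$, which has length $2|a|+1$. By Lemma 3, we can define programs $e(a,b)$ of length at most $2|a|+O(1)$ as follows.

Let $s(a)\le\infty$ be the least $s$ such that $\delta(a)$ and all the $\delta(e(a,b))$ with $|b|\le|a|$ halt within $s$ steps with the same value. Put
$$\varphi_{e(a,b)}(z)=\begin{cases}\varphi_a(z)&\text{if }z<s(a),\\ \varphi_b(z)&\text{if }z\ge s(a).\end{cases}$$
Whenever $s(a)$ is finite and $\varphi_a{\restriction}s(a)$ is defined, enumerate $(\tau,|a|,\delta(a))$ for every $\tau\succeq\varphi_a{\restriction}s(a)$.

If $y=\varphi_b$ extends such a $\tau$ and $|b|\le|a|$, then $e(a,b)$ computes $y$ and $\delta(e(a,b))=\delta(a)$. This proves property 1.

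Let $a$ be a shortest program for $x$, with $\|x\|$ large. If $s(a)=\infty$, then all the $e(a,b)$ compute $x$. By (S), $\delta$ returns $F(x)$ on them and on $a$, a contradiction. So $s(a)$ is finite, and $\delta(a)=F(x)$ by (S). This proves property 3.

Every string $\sigma$ is a prefix of coalitions with arbitrarily large $\|x\|$. Certificates are closed under extending $\tau$, so property 2 follows from property 3.

*Proof for $\lambda=1$.* Let $\beta_0,\beta_1,\ldots$ be a computable list in which every string occurs infinitely often. For each $k$ we describe a procedure that controls programs $e(br)$, where $|b|=k+3$ and $|r|=d$. Each program recovers $k$ from $|b|$, simulates the procedure, and outputs the values assigned to it. By Lemma 3, these programs have length at most $k+O(1)$.

Start with $\tau=\beta_k$ and an empty *pool*. Run one round for each $b\in\{0,1\}^{k+3}$, in order. At step $s=0,1,\ldots$ of the round for $b$, do the following.

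- For every $r$, assign the prefix $\tau\hat b r0^s$ to $e(br)$.
- If some $\delta(e(br))$ halts within $s$ steps, take the least such $r$. Put $br$ in the pool, replace $\tau$ by $\tau\hat b r0^s$, and end the round.
- Otherwise, if a $U$-description of $b$ of length less than $|b|-c_0$ is found within $s$ steps, end the round without changing $\tau$.

The prefix assigned to a pool member is a prefix of all later values of $\tau$.

Suppose all rounds end. Every incompressible $b$ has contributed to the pool, so the pool has at least $2^{k+2}$ members. At least $2^{k+1}$ of them share a value $v=\delta(e(br))$. To each program $q$ with $|q|\le k$, allot a different such member $br$. Make $e(br)$ agree with the final $\tau$ below $|\tau|$, and with $\varphi_q$ from $|\tau|$ onward. This is consistent with its earlier assignments. Enumerate $(\tau,k,v)$.

If $y=\varphi_q\succ\tau$ and $|q|\le k$, then the member allotted to $q$ computes $y$. This proves property 1.

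For property 2, it suffices to show that all rounds end when $k$ is large. Suppose the round for $b$ never ends. Then $b$ is incompressible, and each $e(br)$ computes $y_r=\tau\hat b r0^\omega$. By Lemma 4, $\|y_r\|>k$ for some $r$. By (S), $\delta(e(br))$ halts, so the round does end. ∎

### 3.3. Comparing levels

A certificate of level $k$ directly constrains $F$ only at coalitions for which programs of length $\lambda k+O(1)$ are short enough. The next lemma extends this constraint to much lower complexities.

Call a string $\sigma$ *$m$-tight* if $\|\sigma0^\omega\|\ge C(\sigma)-m$.

**Lemma 7.** *For every $m$ there is $N$ with the following property. If $(\tau,k,v)$ is a certificate, $\sigma\succeq\tau$ is $m$-tight, and $N\le C(\sigma)\le k-c_0$, then $F(\sigma0^\omega)=v$.*

*Proof.* Apply Lemma 5 with $\psi_a=U(a)0^\omega$. Let $\rho(a,\sigma')$ be the longer of $\sigma'$ and $U(a)$ if they are comparable, and undefined otherwise. Let $c$ be the resulting constant. We may assume $m\ge c$, since increasing $m$ strengthens the assertion.

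Suppose $\sigma$ is $m$-tight and $C(\sigma)$ is large. Let $a$ be a shortest $U$-description of $\sigma$. Then $\rho(a,\cdot)$ is defined on every prefix of $\sigma0^\omega$. So Lemma 5 gives $\sigma^+\succeq\sigma$ with
$$F(\sigma^+0^\omega)=F(\sigma0^\omega),\qquad C(\sigma)<C(\sigma^+)\le C(\sigma)+c,\qquad\|\sigma^+0^\omega\|>C(\sigma).$$
In particular, $\sigma^+$ is again $m$-tight, so the step can be repeated.

After zero or more steps, we reach an $m$-tight $\sigma^*\succeq\sigma$ with $k-c_0-c<C(\sigma^*)\le k-c_0$. The coalition $y=\sigma^*0^\omega$ extends $\tau$ and has $F(y)=F(\sigma0^\omega)$. By tightness and (1),
$$k-c_0-c-m<\|y\|\le k.$$
By Lemma 6(1), $y$ has a program $p$ with $\delta(p)=v$ and $|p|\le\lambda\|y\|+O_m(1)$. Since $k\ge N$, (S) gives $F(y)=v$ if $N$ is large enough. ∎

**Lemma 8.** *There is $n_0$ such that any two certificates of levels at least $n_0$ whose strings are comparable have the same value.*

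*Proof.* Suppose not. Given a string $a$, search for two certificates of levels at least $2|a|$ with comparable strings and different values. Let $\tau_a$ be the longer of their two strings. The map $a\mapsto\tau_a$ is total computable. So there is a constant $m$ with
$$C(\tau_a\hat a r)\le|a|+m\qquad\text{for all }a\text{ and all }r\in\{0,1\}^d.$$

Take a long incompressible $a$. Choose $r$ by Lemma 4 and put $\sigma=\tau_a\hat a r$, so that $\|\sigma0^\omega\|>|a|+c_0$. Then $\sigma$ is $m$-tight and
$$|a|<C(\sigma)\le|a|+m\le2|a|-c_0.$$
Lemma 7 applies to both certificates and gives two different values for $F(\sigma0^\omega)$, a contradiction. ∎

### 3.4. Proof of Theorem 1(a)

Suppose $F$ is $h$-computable. Take $\lambda=2$ and define the c.e. sets
$$T_v=\{\tau:(\tau,k,v)\text{ is a certificate for some }k\ge n_0\}.$$
By Lemma 6(3), every $x$ with $\|x\|$ sufficiently large has a prefix in $T_{F(x)}$. By Lemma 8, it has no prefix in the other set. Only finitely many coalitions have $\|x\|$ below a given bound, so $(T_0,T_1)$ is as required.

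Conversely, suppose a c.e. pair $(T_0,T_1)$ decides $F$ outside a finite set $E$. There are finitely many programs $p$ with $\varphi_p=x\in E$ and $|p|\le h(\|x\|)$. Answer these from a table. On any other $p$, search for a prefix of $\varphi_p$ in some $T_v$ and output $v$. ∎

### 3.5. Proof of the positive part of Theorem 1(c)

Take $\lambda=1$. Apply Lemma 5 with $\psi_a=\varphi_a$, $m=0$, and the following $\rho$. To compute $\rho(a,\sigma)$, first compute $\delta(a)$. Then search for a certificate $(\tau,k,v)$ with
$$\tau\succeq\sigma,\qquad k\ge2|a|,\qquad v\ne\delta(a),$$
and return $\tau$. Let $c$ be the constant from Lemma 5.

Let $a$ be a shortest program for $x$, with $\|x\|$ large. Then $\delta(a)=F(x)$. Let $\sigma_x$ be the prefix given by Lemma 5.

Suppose $\rho(a,\sigma_x)$ is defined, through a certificate $(\tau,k,v)$. Lemma 5 then gives a $c$-tight $\tau'\succeq\tau$ with $F(\tau'0^\omega)=F(x)$ and
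$$|a|<C(\tau')\le|a|+c\le k-c_0.$$
Lemma 7 gives $F(\tau'0^\omega)=v\ne F(x)$, a contradiction.

So $\rho(a,\sigma_x)$ is undefined. Thus, for all $x$ outside a finite set $E$, every certificate of level at least $2\|x\|$ whose string extends $\sigma_x$ has value $F(x)$.

Now let $x,y\notin E$ with $y\succ\sigma_x$. The strings $\sigma_x$ and $\sigma_y$ are comparable. By Lemma 6(2), some certificate of level at least $2\max(\|x\|,\|y\|)$ has a string extending both. Its value equals both $F(x)$ and $F(y)$. ∎

## 4. Sharpness

### 4.1. Proof of Theorem 1(b)

We diagonalize against every candidate for $T_0$. We do so at places where the algorithm has so far answered on few programs. The programs that receive wrong answers can then be compressed to about half their length.

**The game.** For $u\in\{0,1\}^N$, put $x_u=0^N1u0^\omega$. Since $u$ determines $N$, there is a constant $c_1$ with $\|x_u\|\le N+c_1$.

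To *run* a program $p$ means to compute $\varphi_p(0),\varphi_p(1),\ldots$ in order. Say that $p$ *attaches to $u\in\{0,1\}^N$ at time $t$* if $|p|\le2N$ and its run completes the prefix $0^N1u$ at step $t$. A program attaches to at most one $u$.

Let $(W_i)$ list the c.e. sets of strings, with finite approximations $W_{i,s}$. Write $N=\langle i,j\rangle$ using a computable pairing. Let $s_N$ be the least $s$ such that, for every $u\in\{0,1\}^N$, the string $0^N1u0^s$ has a prefix in $W_{i,s}$. Put $s_N=\infty$ if there is no such $s$. The relations $t<s_N$ and $t=s_N$ are decidable.

Suppose $s_N<\infty$. For $u\in\{0,1\}^N$, let $B_u$ be the set of programs that attach to $u$ before time $s_N$. We claim that some $u$ satisfies
$$|B_u\cap\{0,1\}^k|\le7\cdot2^{3k/4-N/2}\qquad\text{for all }k\le2N.\tag{3}$$
The sets $B_u$ are disjoint, so at most $2^{k/4+N/2}/7$ strings $u$ violate the bound for a given $k$. The claim follows from
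$$\sum_{k\le2N}\frac{2^{k/4+N/2}}7<\frac{2^N}{7(1-2^{-1/4})}<2^N.$$

Let $u_N$ be the first $u$ satisfying (3). It is computable from $N$ when $s_N<\infty$. Put
$$\gamma_N=0^N1u_N0^{s_N}1.$$
Define $F(x)=1$ if and only if $x\succ\gamma_N$ for some $N$ with $s_N<\infty$. In particular, $0^\omega$ and all the $x_u$ are losing.

**No c.e. pair works.** Suppose a c.e. pair $(T_0,T_1)$ decides $F$ outside a finite set $E$, and let $T_0=W_i$. Choose $N=\langle i,j\rangle$ such that no $x_u$ with $|u|=N$ lies in $E$. Each of these $x_u$ has a prefix in $W_i$, so $s_N<\infty$. Then $\gamma_N$ has a prefix in $T_0$. But infinitely many coalitions extend $\gamma_N$, and all of them are winning. This is a contradiction.

**The algorithm.** On the finitely many programs for $0^\omega$ of length at most $2\|0^\omega\|$, output $0$. Run any other program $p$ until it completes a prefix $0^N1u$ with $|u|=N$, say at time $t$. Then proceed as follows.

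- If $|p|\le2N$ and $t<s_N$, output $0$.
- If $|p|\le2N$ and $t\ge s_N$, compute $\gamma_N$. Output $1$ if $\varphi_p$ extends it, and $0$ otherwise.
- If $|p|>2N$, continue until $p$ produces a prefix $0^N1u0^s1$. Output $1$ if $s=s_N$ and $u=u_N$, and $0$ otherwise.

Let $B$ be the union of the sets $B_{u_N}$ over all $N$ with $s_N<\infty$. If $p$ is a program for a coalition $x$, the algorithm can diverge or err only in these cases:

1. $x=0^\omega$ and $|p|>2\|x\|$;
2. $x=x_u$ and $|p|>2|u|\ge2\|x\|-2c_1$;
3. $p\in B$.

The set $B$ is c.e. By (3), the number of its members of length $k$ is at most
$$\sum_{N\ge k/2}7\cdot2^{3k/4-N/2}\le\frac{7\cdot 2^{k/2}}{1-2^{-1/2}}<24\cdot2^{k/2}.$$
Describe such a member by the parity of $k$, followed by its position in the enumeration of $B\cap\{0,1\}^k$, written in exactly $\lfloor k/2\rfloor+6$ bits. This gives $C(p)\le|p|/2+O(1)$ for $p\in B$. By (2), case 3 therefore implies $|p|\ge2\|x\|-O(1)$.

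So there is a constant $c$ such that $|p|>2\|x\|-c$ in all three cases. Hence $F$ is $(2n-c)$-computable. ∎

### 4.2. Failure of Theorem 1(c) for $h(n)=n$

Let $F(x)=\lfloor\log_2(1+\|x\|)\rfloor\bmod2$. This value can be read from the length of any shortest program for $x$, so $F$ is $h$-computable for $h(n)=n$.

Fix a string $\sigma$. For each $n$, apply Lemma 4 to an incompressible $a$ of length $n$. It gives a coalition $y=\sigma\hat a r0^\omega$ with $n<\|y\|\le n+O_\sigma(1)$. Hence $F$ takes each of its two values on infinitely many extensions of $\sigma$, and no finite set $E$ works. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

**(1) ⇒ (2).** If an $A$-c.e. pair decides $F$ everywhere, then searching for a prefix in one of the two sets shows that $F$ is $A$-computable.

Conversely, let $\delta$ witness that $F$ is $A$-computable. Let $K$ be the halting set. Since $K$ computes a DNC function, $A$ does not compute $K$. Let $s(j)$ be the stage at which $j$ enters $K$, with $s(j)=\infty$ for $j\notin K$.

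Viewing $J(n)$ as a string, define oracle-free programs $e(a,n,j)$ by
$$\varphi_{e(a,n,j)}(z)=\begin{cases}\varphi_a(z)&\text{if }z<s(j),\\ (J(n)0^\omega)(z)&\text{if }z\ge s(j).\end{cases}$$
The second line diverges if $J(n)$ does. Define uniformly $A$-c.e. sets
$$V_{n,v}=\{\varphi_a{\restriction}s(j):\ a\text{ a program},\ j\in K,\ \delta(e(a,n,j))=v\}.$$

*Claim 1. For every $n$, every coalition $x$ has a prefix in $V_{n,F(x)}$.*

This is the classical halting-set argument; compare [KM, Lemma 1] and [HR]. Let $\varphi_a=x$. The set $\{j:\delta(e(a,n,j))=F(x)\}$ is $A$-c.e. and contains the complement of $K$. That complement is not $A$-c.e., so the set also contains some $j\in K$. Then $x{\restriction}s(j)\in V_{n,F(x)}$.

Call a string *$n$-bad* if it has prefixes in $V_{n,v}$ for two different values $v$.

*Claim 2. If $J(n)$ is defined, it is not $n$-bad.*

Suppose $J(n)$ has a prefix in $V_{n,v}$, witnessed by $a$ and $j$. Then $e(a,n,j)$ computes $J(n)0^\omega$. So $v=F(J(n)0^\omega)$, and only one value $v$ is possible.

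Suppose there were an $n$-bad string for every $n$. Then $A$ could search for one, say $g(n)$. By Claim 2, $g$ would be DNC, contrary to (1). So for some $n$ there is no $n$-bad string. For this $n$, Claim 1 shows that $(V_{n,0},V_{n,1})$ decides $F$ at every coalition.

**(2) ⇒ (3).** If $(T_0,T_1)$ decides $F$ everywhere, then $T_0\cup T_1$ is nonempty and all its members are determining.

**(3) ⇒ (1).** Suppose $A$ computes a DNC function $g$. We construct an $A$-computable game with no determining string.

Let $\theta(\sigma,b)$ be the least $n$ with $\varphi_b(|\sigma|+n)=0$, found by sequential search. By the $s$-$m$-$n$ theorem, there is a total computable $i$ such that $J(i(\sigma,b))=\theta(\sigma,b)$ whenever the right side is defined. Since $g$ is DNC, the string
$$\sigma\,1^{g(i(\sigma,b))}\,0$$
is not a prefix of $\varphi_b$. Repeating this for all $b$ with $|b|\le k$, the oracle $A$ can extend any given string to one that is a prefix of no coalition $x$ with $\|x\|\le k$.

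Let $\beta_0,\beta_1,\ldots$ be a computable list of all strings. Using $A$, compute strings $\tau_0,\tau_1,\ldots$ of strictly increasing lengths, each ending in $1$, such that

- $\tau_k\succeq\beta_{\lfloor k/2\rfloor}$, and
- $\tau_k$ is a prefix of no coalition $x$ with $\|x\|\le k$.

Let $F(x)$ be the parity of the largest $k$ with $\tau_k\prec x$, and put $F(x)=0$ if there is no such $k$. Given a program $p$ for $x$, only the indices $k<|p|$ need to be checked. So $F$ is well defined and $A$-computable.

No $\tau_l$ with $l>k$ is a prefix of $\tau_k0^\omega$, because $\tau_l$ is longer than $\tau_k$ and ends in $1$. Hence $F(\tau_k0^\omega)=k\bmod2$. Every string $\beta_n$ therefore has the losing extension $\tau_{2n}0^\omega$ and the winning extension $\tau_{2n+1}0^\omega$. ∎

## 6. Consequences and scope

**Theorem 1(a) contains the original characterization.** Let $F$ be $\delta$-computable. Define $F'(x\oplus y)=F(x)$, where $\oplus$ denotes interleaving. Then $F'$ is $h$-computable for every $h$. So some c.e. pair $(T'_0,T'_1)$ decides $F'$ outside a finite set $E$. Choose a coalition $y$ that is not the odd part of any member of $E$. The c.e. sets
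$$T_v=\{\sigma:\ \sigma\oplus(y{\restriction}|\sigma|)\text{ has a prefix in }T'_v\}$$
then decide $F$ at every coalition.

**The Nakamura number.** A game is *nonweak* if it has winning coalitions and their intersection is empty. Kumabe and Mihara show that a nonweak $\delta$-computable game has a finite Nakamura number, meaning that finitely many winning coalitions already have empty intersection. The same holds for every nonweak $h$-computable game with $h(n)-n\to\infty$.

This is immediate if there are only finitely many winning coalitions. Otherwise, Theorem 1(c) gives a string all but finitely many of whose extensions are winning. So there is a finite winning coalition $S$. Take $S$ together with, for each member of $S$, one winning coalition that omits that member.

**Which oracles qualify.** By standard facts about DNC functions [DH], the conditions of Theorem 2 hold for every Turing-incomplete c.e. set (Arslanov's criterion) and every 1-generic set. They fail for every Martin-Löf random set and for some low sets. Thus the characterization holds for a comeager class of oracles of measure zero, and it can fail far below the halting problem.

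**General effective operations.** Theorem 1(a) and the implication (1) ⇒ (2) of Theorem 2 also hold for maps from the total computable functions $\mathbb N\to\mathbb N$ into $\mathbb N$, the usual setting of [KLS]. The pair $(T_0,T_1)$ becomes a uniformly c.e. (respectively $A$-c.e.) sequence $(T_v)_{v\in\mathbb N}$. The proofs are unchanged when prefixes range over finite sequences of numbers, while programs and tags stay binary. In §3, the restriction to two values was used only in the case $\lambda=1$ of Lemma 6.

**What is not settled.** Theorem 1 does not decide the boundary cases $h(n)=2n+O(1)$ beyond part (b). It also does not decide continuity for $h(n)=n+c$ with a fixed $c>0$.

## References

- [B] A. Bauer, *Spreen spaces and the synthetic Kreisel–Lacombe–Shoenfield–Tseitin theorem*, arXiv:2307.07830.
- [C] G. S. Ceitin, *Algorithmic operators in constructive metric spaces*, Trudy Mat. Inst. Steklov. 67 (1962), 295–361.
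- [DH] R. Downey and D. Hirschfeldt, *Algorithmic Randomness and Complexity*, Springer, 2010.
- [HR] M. Hoyrup and C. Rojas, *On the information carried by programs about the objects they compute*, STACS 2015, LIPIcs 30, 447–459; arXiv:1409.6977.
- [KLS] G. Kreisel, D. Lacombe and J. R. Shoenfield, *Partial recursive functionals and effective operations*, in *Constructivity in Mathematics*, North-Holland, 1959, 290–297.
- [KM] M. Kumabe and H. R. Mihara, *Computability of simple games: A characterization and application to the core*, J. Math. Econom. 44 (2008), 348–366; doi:10.1016/j.jmateco.2007.05.012.
- [M] Y. N. Moschovakis, *Recursive metric spaces*, Fund. Math. 55 (1964), 215–238.
- [Sc] C. P. Schnorr, *Optimal enumerations and optimal Gödel numberings*, Math. Systems Theory 8 (1975), 182–191.
- [Sp] D. Spreen, *On effective topological spaces*, J. Symbolic Logic 63 (1998), 185–221.
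- [Z] M. Ziegler, *Revising Type-2 computation and degrees of discontinuity*, arXiv:cs/0607114.
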